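\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\Dsa}{\mathcal D_{\mathrm{sa}}}
\newcommand{\one}{\mathbf 1}

\title[Noncommutative $L_1$ logarithmic Sobolev inequalities]{On logarithmic Sobolev inequalities in noncommutative $L_1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $L_1$ logarithmic Sobolev inequality of Ledoux and Talagrand on Clifford algebras and on the quantum cube, with a constant independent of the dimension. The coarea formula is replaced by a truncation which alternates with the heat flow and is asymptotically lossless. The same argument shows that, for a symmetric quantum Markov semigroup with a lower curvature bound, the $L_1$ inequality is equivalent to the logarithmic Sobolev inequality of Gross.
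\end{abstract}

\maketitle

\section{Introduction}

A function on the discrete cube $\{-1,1\}^n$ is more integrable than its gradient, by an amount that does not depend on $n$. More precisely, Talagrand \cite{T} proved that
\begin{equation}\label{e.classical}
\|f-\mathbb Ef\|_{L_p(\log L)^{p/2}}\le C_p\big\|\,|\nabla f|\,\big\|_p\,,\qquad 1\le p<\infty\,.
\end{equation}
For $p=2$ this is a form of the logarithmic Sobolev inequality of Gross. The case $p=1$ is of isoperimetric nature. Its Gaussian version is due to Ledoux \cite{L1}, and for a diffusion with curvature bounded below it is equivalent to the case $p=2$, see \cite{L2,BL}. In these results one first treats sets, or functions with a single relevant level. The levels are then added up by the coarea formula or by the truncation method of Maz'ya \cite{M}, see also \cite{BCLS,H}.

We are concerned with the two standard noncommutative versions of the cube. The Clifford (or CAR) algebra $\mathcal C_n$ is generated by anticommuting self-adjoint unitaries $c_1,\dots,c_n$, and it has the basis $u_B=\prod_{j\in B}c_j$, $B\subset\{1,\dots,n\}$. The quantum cube $\mathcal Q_n=M_2(\mathbb C)^{\otimes n}$ has the basis of tensor products of Pauli matrices. In both cases $\tau$ is the normalized trace, $d_j$ is the orthogonal projection onto the span of the basis elements that involve the site $j$, and
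\[
|\nabla x|=\Big(\sum_{j=1}^n (d_jx)^*d_jx\Big)^{1/2}.
\]
The case $p=2$ of \eqref{e.classical} goes back to Gross \cite{G} and Carlen and Lieb \cite{CL} for $\mathcal C_n$, and to Montanaro and Osborne \cite{MO} for $\mathcal Q_n$. Jiao, Luo, Zanin and Zhou \cite{JLZZ} treated $1<p<\infty$ for general hypercontractive semigroups. They estimate the left hand side by the square root of the generator and then use Riesz transforms, which excludes $p=1$.

Two weaker statements are known at $p=1$. The first is the Poincar\'e inequality $\|x-\tau(x)\|_1\le C\||\nabla x|\|_1$, proved by Ben Efraim and Lust-Piquard \cite{BELP} for $\mathcal C_n$ and by Rouz\'e, Wirth and Zhang \cite{RWZ} for $\mathcal Q_n$; better constants are in \cite{ChL,FG}. The second is Talagrand's isoperimetric inequality for \emph{projections} in $\mathcal Q_n$, due to Jiao, Lin, Luo and Zhou \cite{JLLZ}, see also \cite{ChL}. Both are special cases of the inequality
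\begin{equation}\label{e.main}
\|x-\tau(x)\|_{L(\log L)^{1/2}}\le C\big\|\,|\nabla x|\,\big\|_1\,,
\end{equation}
which, as far as we know, has remained open. The vector-valued inequalities of \cite{CE} are of a different kind, since they control the distribution of a norm rather than that of the singular values.

In \S\ref{s.endpoint} we prove \eqref{e.main}, with an absolute constant, for every $x\in\mathcal C_n$ and every self-adjoint $x\in\mathcal Q_n$; see Corollary \ref{c.cubes}. This is an instance of Theorem \ref{t.endpoint}, by which the $L_2$ logarithmic Sobolev inequality implies the $L_1$ inequality under a lower curvature bound. The curvature hypothesis holds for all Markov semigroups of Fourier multipliers on twisted group von Neumann algebras. For these we also obtain the $L_1$ Poincar\'e inequality with a constant of order $\gamma^{-1/2}$, where $\gamma$ is the spectral gap. This is a noncommutative Buser inequality; for $L_p$ Poincar\'e inequalities with $p\ge2$ under a spectral gap, see \cite{JW,GJXZ}.

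The main difficulty is the summation over levels. We show in \S\ref{s.counter} that the coarea inequality fails for a commutator of matrices, and that a weak type inequality need not imply the strong one. Since \eqref{e.main} gains no power of integrability, the mass of $x$ may be spread over arbitrarily many dyadic levels, and we cannot afford to lose a constant factor at each cut. In \S\ref{s.weak} we prove that, after a short run of the heat flow, an operator can be cut at one of $N$ prescribed levels with a relative loss of order $(\log N)/N$ in the $L_1$-norm of the gradient. These losses are summable along a geometric sequence of values of $N$, and the strong inequality follows. The converse implications, which need no curvature bound, are proved in \S\ref{s.necessary}.

\section{Notation and preliminaries}\label{s.prelim}

Let $\N$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\M\subset\N$ be a unital von Neumann subalgebra, and let $E\colon\N\to\M$ be the trace preserving conditional expectation. We write $\|x\|_p=\tau(|x|^p)^{1/p}$. For a self-adjoint $x$, its spectral projections are written as $\one_{x>\lambda}$, and $\supp x=\one_{x\ne0}$. The letter $C$ denotes a constant whose value may change from line to line.

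The generalized singular values of $x$ are
\[
\mu_s(x)=\inf\{\lambda\ge0:\tau(\one_{|x|>\lambda})\le s\}\,,\qquad s>0\,.
\]
We use their basic properties from \cite{FK}, in particular
\[
\mu_s(axb)\le\|a\|_\infty\|b\|_\infty\mu_s(x)\,,\qquad \mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y)\,.
\]
For $v>0$ we put
\[
K_v(x)=\int_0^v\mu_s(x)\,ds\,,\qquad W_v(x)=\|x\|_1-K_v(x)\,.
\]
Then $K_v$ is a norm, and $K_v(x)\le\min\{\|x\|_1,\sqrt v\,\|x\|_2\}$. It follows that $W_v$ is $2$-Lipschitz on $L_1$, and that $W_v(x)+W_v(y)\le W_v(x+y)$ if $x,y\ge0$. We also record that
\begin{equation}\label{e.dom}
K_v(x)\le \|x\|_1-\|y\|_1+K_v(y)\qquad\text{if }\mu_s(y)\le\mu_s(x)\text{ for all }s\,.
\end{equation}

Fix $0\le\beta\le1/2$. For $0<s\le1$ let $\ell(s)=\log^\beta(e/s)$ and $I(s)=s\ell(s)$, and let $I(0)=0$. We have
\begin{equation}\label{e.I}
\theta I(s)\le I(\theta s)\le\theta^{1/2}I(s)\,,\qquad 0<\theta\le1\,.
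\end{equation}
The norm
\[
\|x\|_{(\beta)}=\int_0^1\mu_s(x)\ell(s)\,ds
\]
equals $\|x\|_1$ for $\beta=0$, and it is equivalent to the Orlicz norm of $L(\log L)^{1/2}$ for $\beta=1/2$. Since $\int_0^a\ell(s)\,ds\le2a\ell(a)$, we have $\|1\|_{(\beta)}\le2$ and
\begin{equation}\label{e.interp}
\|x\|_{(\beta)}\le\ell(a)\big(\|x\|_1+2a\|x\|_\infty\big)\,,\qquad 0<a\le1\,.
\end{equation}

\begin{defn}
A gradient is a closed densely defined operator $\delta$ from $L_2(\M)$ to $L_2(\N)$ such that $\D=\M\cap\dom\delta$ is a unital $*$-algebra and a core for $\delta$, and
\[
\delta(xy)=\delta(x)y+x\delta(y)\,,\qquad \delta(x^*)=\delta(x)^*\,,\qquad x,y\in\D\,.
\]
We write $A=\delta^*\delta$, $T_t=e^{-tA}$ and $D(x)=\|\delta x\|_1$. The set of self-adjoint elements of $\D$ is denoted by $\Dsa$.
\end{defn}

The following facts are standard, see \cite{DL,CS}. The closure of a closable $*$-derivation, defined on a weak$^*$ dense unital $*$-subalgebra of $\M$, is a gradient. The maps $T_t$ are unital, completely positive and trace preserving, hence contractive on every $L_p(\M)$, and $T_t\M\subset\D$ for $t>0$. If $y\in\Dsa$ and $f$ is Lipschitz, then $f(y)\in\D$ and $\|\delta f(y)\|_2\le\mathrm{Lip}(f)\|\delta y\|_2$. If $f$ is of class $C^1$, then
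\begin{equation}\label{e.chain}
\delta f(y)=f^{[1]}(\mathsf L_y,\mathsf R_y)\,\delta y\,,\qquad f^{[1]}(a,b)=\int_0^1f'(\theta a+(1-\theta)b)\,d\theta\,.
\end{equation}
Here $\mathsf L_y$ and $\mathsf R_y$ are the commuting operators of left and right multiplication by $y$ on $L_2(\N)$. Writing $f'$ as a Fourier integral in \eqref{e.chain}, we see that
\begin{equation}\label{e.OL}
D(f(y))\le C(f)D(y)\qquad\text{if }f'\in C_c^\infty(\R)\,.
\end{equation}

\begin{defn}\label{d.curv}
A gradient satisfies the curvature condition with a constant $\kappa\ge1$ if, for all $0<t\le1$,
\begin{align}
D(T_tx)&\le(1+\kappa\sqrt t\,)D(x)\,,&&x\in\D\,,\label{e.C1}\\
\|\delta T_tx\|_\infty&\le\kappa t^{-1/2}\|x\|_\infty\,,&&x\in\M\,.\label{e.C2}
\end{align}
\end{defn}

On a Riemannian manifold both estimates follow from a lower bound, possibly negative, for the Ricci curvature. As observed by Ledoux \cite{L2}, inequality \eqref{e.C2} yields
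\begin{equation}\label{e.pseudo}
\|x-T_tx\|_1\le2\kappa\sqrt t\,D(x)\,,\qquad x\in\D\,,\quad 0<t\le1\,,
\end{equation}
because $\tau(u^*(x-T_tx))=\int_0^t\tau((\delta T_ru)^*\delta x)\,dr$ for every $u\in\M$.

The spectral gap $\gamma$ and the logarithmic Sobolev constant $\rho$ are the largest numbers such that
\[
\gamma\|x-\tau(x)\|_2^2\le\|\delta x\|_2^2\,,\qquad \rho\Ent(z^2)\le2\|\delta z\|_2^2
\]
for all $x\in\D$ and all positive $z\in\D$. Here $\Ent(w)=\tau(w\log w)-\tau(w)\log\tau(w)$.

We compare the following two conditions.
\begin{itemize}
\item[(A)] There is $C_1>0$ such that for every $x\in\Dsa$ one can find $a\in\R$ with
\[
\sup_{0<s<1}I(s)\,\mu_s(x-a)\le C_1D(x)\,.
\]
\item[(B)] There is $C_2>0$ such that $\|x-\tau(x)\|_{(\beta)}\le C_2D(x)$ for every $x\in\D$.
\end{itemize}

\section{A counterexample}\label{s.counter}

For the usual gradient of functions, the weak type condition (A) implies the strong type condition (B) with no further hypothesis. This is false for gradients with values in a matrix algebra.

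\begin{prop}\label{p.counter}
Let $N\ge1$. There is a gradient of the form $\delta x=i[b,x]$, with $\N$ a matrix algebra, such that {\rm(A)} holds with $C_1=1$, whereas {\rm(B)} forces $C_2\ge\sqrt N/20$. Moreover, some positive $x\in\M$ satisfies
\[
\int_0^\infty D(\one_{x>\lambda})\,d\lambda\ge\frac{\sqrt N}{4}\,D(x)>0\,.
\]
\end{prop}

\begin{proof}
Let $d=2^{N+1}$ and $\N=M_d(\mathbb C)$. Let $\M$ be spanned by projections $p_0,\dots,p_N$ with sum $1$ and $\tau(p_k)=v_k:=2^{-k-1}$ for $k\ge1$. Thus $\tau(p_0)\ge1/2$. Choose unit vectors $\eta_k$ in the range of $p_k$, and put $b=d\sum_{k\ge1}I(v_k)(\eta_0\eta_k^*+\eta_k\eta_0^*)$. If $x=\sum x_kp_k$ is self-adjoint, then $[b,x]$ has rank at most two, and
\[
D(x)=2\Big(\sum_{k=1}^NI(v_k)^2(x_k-x_0)^2\Big)^{1/2}.
\]
The projections $p_k$ with $v_k\le s/2$ have total trace at most $s$. For the other indices, $|x_k-x_0|\le D(x)/(2I(s/2))\le D(x)/I(s)$. Hence (A) holds with $a=x_0$ and $C_1=1$.

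Now take $x_0=0$ and $x_k=1/I(v_k)$, so that $D(x)=2\sqrt N$. Since $\mu_s(x)\ge x_k$ on $(v_k/2,v_k)$, we have $\|x\|_{(\beta)}\ge N/2$. Since $xp_0=0$, we have $\tau(x)\le2\|x-\tau(x)\|_1$, and so $\|x\|_{(\beta)}\le5\|x-\tau(x)\|_{(\beta)}$. This gives the bound for $C_2$. Finally, $x_{k-1}\le2^{-1/2}x_k$ by \eqref{e.I}, and $D(\one_{x>\lambda})\ge2I(v_k)$ for $x_{k-1}<\lambda<x_k$. The integral is therefore at least $N/2$.
\end{proof}

\section{From weak type to strong type}\label{s.weak}

The curvature condition rules out the example above.

\begin{thm}\label{t.weak}
Let $0\le\beta\le1/2$, and let $\delta$ satisfy the curvature condition with a constant $\kappa$. Then {\rm(A)} and {\rm(B)} are equivalent. If {\rm(A)} holds, then $C_2$ depends only on $C_1$ and $\kappa$. If {\rm(B)} holds, one can take $C_1=C_2$.
\end{thm}

We first describe the truncation. Fix an even function $\chi\in C^\infty(\R)$ such that $0\le\chi\le1$, $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. Define
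\[
f^-(a)=\frac a{1+a^2}\,,\qquad f^+(a)=\frac{a^3\chi(a)}{1+a^2}\,,\qquad f^0(a)=\frac{a^3(1-\chi(a))}{1+a^2}\,.
\]
For each of these functions $f$ and for $\lambda>0$, write $f_\lambda(a)=\lambda f(a/\lambda)$. The three functions have the sign of $a$, and their sum is $a$. Moreover, $|f^-_\lambda|\le\lambda$, the function $f^+_\lambda$ vanishes on $[-\lambda,\lambda]$, and
\begin{equation}\label{e.middle}
\sum_{j\in\Z}|f^0_{2^j\lambda}(a)|\le6|a|\,.
\end{equation}
For $y\in\Dsa$ we put
\[
R_\lambda=(1+iy/\lambda)^{-1}\,,\qquad \xi_\lambda(y)=R_\lambda\,\delta(y)\,R_\lambda\,.
\]
If $\lambda'\le\lambda$, then $R_\lambda$ and $R_{\lambda'}R_\lambda^{-1}$ are commuting contractions. Hence
\begin{equation}\label{e.mono}
\mu_s(\xi_{\lambda'}(y))\le\mu_s(\xi_\lambda(y))\le\mu_s(\delta y)\,,\qquad s>0\,.
\end{equation}

The next lemma says that a cut is lossless, except for the part of $\xi_\lambda(y)$ which is carried by a projection of small trace. The energy estimate in (ii) is of the type used by Boccardo and Gallou\"et \cite{BG}.

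\begin{lem}\label{l.cut}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] If $y\in\Dsa$, $v>0$ and $\tau(\one_{|y|>\lambda})\le v$, then
\[
D(f^+_\lambda(y))+D(f^-_\lambda(y))\le D(y)+CK_{2v}(\xi_\lambda(y))
\]
with an absolute constant $C$.
\item[(ii)] If $z\in\Dsa$, then $\int_0^\infty\|\xi_\lambda(T_rz)\|_2^2\,dr\le2\lambda\|z\|_1$.
\end{itemize}
\end{lem}

\begin{proof}
By scaling we may assume that $\lambda=1$.

(i) Write $R=R_1$ and $\xi=\xi_1(y)$. The Leibniz rule gives $\delta R=-i\xi$. Since $f^-(y)=\frac i2(R-R^*)$, we obtain
\begin{equation}\label{e.low}
\delta f^-(y)=\tfrac12(\xi+\xi^*)\,,\qquad D(f^-(y))\le\|\xi\|_1\,.
\end{equation}
The element $V=2R-1=(1-iy)(1+iy)^{-1}$ is unitary, and $\delta V=-2i\xi$. Thus $K_{2v}(\delta(V^k))\le2|k|K_{2v}(\xi)$ for every $k\in\Z$. As $f^0\in C_c^\infty(\R)$, it is a smooth function of the Cayley transform. That is, $f^0(y)=\sum_k\alpha_kV^k$, where the coefficients do not depend on $y$ and $\sum_k|k\alpha_k|<\infty$. The series converges in the graph norm of $\delta$, and therefore
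\begin{equation}\label{e.mid}
K_{2v}(\delta f^0(y))\le CK_{2v}(\xi)\,.
\end{equation}

Let $P=\one_{|y|>1}$ and $\zeta=\delta f^+(y)$. By \eqref{e.chain} we have $(1-P)\zeta(1-P)=0$, so that $\zeta=P\zeta+(1-P)\zeta P$ and $\mu_{2v}(\zeta)=0$. Using \eqref{e.low} and \eqref{e.mid}, and then \eqref{e.dom} and \eqref{e.mono}, we find that
\[
\|\zeta\|_1=K_{2v}(\zeta)\le K_{2v}(\delta y)+CK_{2v}(\xi)\le D(y)-\|\xi\|_1+CK_{2v}(\xi)\,.
\]
Adding the inequality in \eqref{e.low} proves (i).

(ii) Let $y_r=T_rz$ and $\Phi(a)=\int_0^a\arctan b\,db$, so that $0\le\Phi(a)\le2|a|$. We have
\[
\arctan^{[1]}(a,b)\ge(1+a^2)^{-1}(1+b^2)^{-1}\,.
\]
Hence, by \eqref{e.chain}, for $r>0$,
\[
-\frac d{dr}\tau(\Phi(y_r))=\tau(\arctan(y_r)Ay_r)=\tau\big(\delta(\arctan y_r)\,\delta y_r\big)\ge\|\xi_1(y_r)\|_2^2\,.
\]
Integration in $r$ gives (ii).
\end{proof}

We now choose a good time and a good level by averaging.

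\begin{lem}\label{l.split}
Assume the curvature condition. Let $z\in\Dsa$, $\lambda_0>0$ and $h\ge1$, and let $N\ge2$ be an integer. Then $z=z^++z^-+w$, where $z^+,z^-,w\in\Dsa$ have the following properties with $C=C(\kappa)$.
\begin{itemize}
\item[(a)] $\|z^+\|_\infty\le\|z\|_\infty$, $\ \tau(\supp z^+)\le\|z\|_1/\lambda_0$, and $\|z^-\|_\infty\le2^N\lambda_0$.
\item[(b)] $\|z^-\|_1\le\|z\|_1$ and $\|w\|_1\le CN^{-1}(\|z\|_1+D(z)/h)$.
\item[(c)] $W_u(z^+)+W_u(z^-)\le W_u(z)+CN^{-1}D(z)/h$ for every $u>0$.
\item[(d)] $D(z^+)+D(z^-)\le(1+CN^{-1}\log N)D(z)+CN^{-3}h\|z\|_1$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $m:=\|z\|_1>0$. Put $t=(hN)^{-2}$ and $k=\lceil8\log_2N\rceil$, and let $\lambda_j=2^j\lambda_0$ for $j\in\Z$ and $y_r=T_rz$. On the set of pairs $(r,j)\in(0,t]\times\{1,\dots,N\}$, equipped with the uniform probability measure, consider
\begin{gather*}
X_1=\|f^0_{\lambda_j}(y_r)\|_1\,,\qquad X_2=\|\xi_{\lambda_j}(y_r)\|_1-\|\xi_{\lambda_{j-k}}(y_r)\|_1\,,\\
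X_3=\lambda_{j-k}^{-1}\|\xi_{\lambda_{j-k}}(y_r)\|_2^2\,.
\end{gather*}
The mean of $X_1$ is at most $6m/N$ by \eqref{e.middle}. By \eqref{e.mono}, the function $X_2$ is nonnegative, and its sum over $j$ telescopes to at most $kD(y_r)$. Thus its mean is at most $2\kappa kD(z)/N$, by \eqref{e.C1}. The mean of $X_3$ is at most $2m/t$ by Lemma \ref{l.cut}(ii). By Markov's inequality, there is a pair $(r,j)$ at which none of the three functions exceeds four times the stated bound. For this pair write $y=y_r$ and $\lambda=\lambda_j$, and define
\[
z^\pm=f^\pm_\lambda(y)\,,\qquad w=z-y+f^0_\lambda(y)\,.
\]

We have $|z^+|+|z^-|\le|y|$ and $\tau(\one_{|y|>\lambda})\le v:=m/\lambda$. This gives (a) and the first part of (b). By \eqref{e.pseudo},
\[
\|z-y\|_1\le2\kappa D(z)/(hN)\,.
\]
The second part of (b) follows from this and the bound for $X_1$. So does (c), because
\[
W_u(z^+)+W_u(z^-)\le W_u(y)\le W_u(z)+2\|z-y\|_1\,.
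\]

To prove (d), we use \eqref{e.dom} and \eqref{e.mono} once more, now to descend by $k$ levels:
\begin{align*}
K_{2v}(\xi_\lambda(y))&\le X_2+K_{2v}(\xi_{\lambda_{j-k}}(y))\le X_2+(2v\lambda_{j-k}X_3)^{1/2}\\
&\le C\frac kND(z)+C2^{-k/2}t^{-1/2}m\le C\frac{\log N}ND(z)+C\frac{hm}{N^3}\,.
\end{align*}
Since $D(y)\le(1+\kappa/N)D(z)$, property (d) follows from Lemma \ref{l.cut}(i).
\end{proof}

Lemma \ref{l.split} will be iterated twice. The first iteration gives a Faber--Krahn inequality in $L_1$.

\begin{prop}\label{p.FK}
Assume the curvature condition and {\rm(A)}. Then there is $C=C(\kappa,C_1)$ such that
\[
\|z\|_1\le C\Big(\frac{D(z)}{\ell(v)}+W_v(z)\Big)
\]
for all $z\in\Dsa$ and $0<v\le1/4$.
\end{prop}

\begin{proof}
Fix $v$ and put $h=\ell(v)\ge1$. No constant below depends on $v$. For a real number $J\ge1$, let $B_J$ be the least number $B\ge1$ such that
\begin{equation}\label{e.BJ}
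\|z\|_1\le B\big(D(z)/h+W_u(z)+2^{-J}Mu\big)
\end{equation}
whenever $z\in\Dsa$, $M\ge\|z\|_\infty$ and $0<u\le v$. It is enough to bound $B_J$ along a sequence $J\to\infty$, since we may then pass to the limit in \eqref{e.BJ} with $u=v$.

We begin with the crude estimate
\begin{equation}\label{e.crude}
B_J\le CJ\,.
\end{equation}
Let $a$ be given by (A) for $z$. We have $|a|\le\mu_{1/4}(z-a)+\mu_{1/2}(z)$ and $\mu_{1/2}(z)\le4W_u(z)$. Hence, for $0<s\le u$,
\[
\mu_s(z)\le\mu_s(z-a)+|a|\le\frac{2C_1D(z)}{hs}+4W_u(z)\,.
\]
We integrate this over $(2^{-J}u,u)$, and use $\mu_s(z)\le M$ on $(0,2^{-J}u)$. The result is
\[
\|z\|_1\le2^{-J}Mu+2C_1JD(z)/h+2W_u(z)\,,
\]
which proves \eqref{e.crude}.

Next we show that there is $J_0=J_0(\kappa,C_1)\ge20$ such that
\begin{equation}\label{e.rec}
B_{3J/2}\le\Big(1+C\frac{\log J}J\Big)B_J\,,\qquad J\ge J_0\,.
\end{equation}
Let $z$, $M$ and $u$ be as in \eqref{e.BJ}, and write $m=\|z\|_1$. We may assume that $m>2^{-3J/2}Mu$, as otherwise there is nothing to prove. Apply Lemma \ref{l.split} with $N=\lfloor J/10\rfloor$ and $\lambda_0=2^{-4J/5}M$.

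For $z^+$ we use \eqref{e.BJ} with the parameters $M$ and $u'=\min\{u,m/\lambda_0\}$. By (a), we have $W_{u'}(z^+)=W_u(z^+)$, both sides being zero if $u'<u$. The last term in \eqref{e.BJ} is $2^{-J}Mu'\le2^{-J/5}m$.

For $z^-$ we use \eqref{e.BJ} with the parameters $2^{-7J/10}M\ge2^N\lambda_0$ and $u$. The last term is now $2^{-17J/10}Mu\le2^{-J/5}m$.

We add the two inequalities and use (b), (c) and (d). This yields
\begin{align*}
m&\le\|z^+\|_1+\|z^-\|_1+\|w\|_1\\
&\le\Big(1+C\frac{\log J}J\Big)B_J\Big(\frac{D(z)}h+W_u(z)\Big)+CB_J\big(J^{-3}+2^{-J/5}\big)m+\frac CJm\,.
\end{align*}
By \eqref{e.crude}, the last two terms add up to at most $Cm/J$. For large $J$ they can be absorbed into the left hand side, and \eqref{e.rec} follows.

The product of the factors in \eqref{e.rec} over $J=(3/2)^kJ_0$, $k\ge0$, converges. Together with \eqref{e.crude} for $J=J_0$, this bounds $B_J$ along that sequence.
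\end{proof}

\begin{proof}[Proof of Theorem \ref{t.weak}]
Since $I(s)\mu_s(x)\le\|x\|_{(\beta)}$, condition (B) implies (A) with $a=\tau(x)$.

Assume (A). By taking real and imaginary parts, it suffices to prove (B) for $x\in\Dsa$. If $a$ is given by (A), then $W_{1/4}(x-a)\le\mu_{1/4}(x-a)\le4C_1D(x)$. Proposition \ref{p.FK} gives $\|x-a\|_1\le CD(x)$, and hence
\[
\|x-\tau(x)\|_1\le CD(x)\,.
\]
It is therefore enough to show that $\|x\|_{(\beta)}\le C$ whenever $x\in\Dsa$ and $\|x\|_1+D(x)\le1$.

Let $\Lambda_k=2^{2^k}$. Choose $k_0\ge2$ with $\|x\|_\infty\le\Lambda_{k_0+1}$, and put $x_{k_0}=x$. For $k=k_0,k_0-1,\dots,2$, apply Lemma \ref{l.split} to $x_k$ with $N=2^{k-1}$, $\lambda_0=\Lambda_{k-1}$ and $h=1$. Write the resulting decomposition as
\[
x_k=z_k+x_{k-1}+w_k\,,
\]
where $z_k=x_k^+$ and $x_{k-1}=x_k^-$ in the notation of that lemma. By induction, $\|x_k\|_\infty\le\Lambda_{k+1}$ and $\|x_k\|_1\le1$ for all $1\le k\le k_0$. Property (d) reads
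\[
D(z_k)+D(x_{k-1})\le(1+Ck2^{-k})D(x_k)+C2^{-3k}\,.
\]
This shows first that $D(x_k)\le C$ for all $k$, and then, by summation, that
\begin{equation}\label{e.coarea}
\sum_{k=2}^{k_0}D(z_k)\le C\,.
\end{equation}
In particular, $\|w_k\|_1\le C2^{-k}$ by (b).

By (a), we have $\tau(\supp z_k)\le1/\Lambda_{k-1}\le1/4$. Proposition \ref{p.FK} with $v=1/\Lambda_{k-1}$ gives $2^{k\beta}\|z_k\|_1\le CD(z_k)$. We now apply \eqref{e.interp} with $a=\Lambda_{k+1}^{-2}$ to the element $x_k-x_{k-1}$, whose operator norm is at most $2\Lambda_{k+1}$:
\[
\|x_k-x_{k-1}\|_{(\beta)}\le C2^{k\beta}\big(\|z_k\|_1+\|w_k\|_1+\Lambda_{k+1}^{-1}\big)\le C\big(D(z_k)+2^{-k/2}\big)\,.
\]
We sum over $k$, and use \eqref{e.coarea} and $\|x_1\|_\infty\le16$. This gives $\|x\|_{(\beta)}\le C$, as required.
\end{proof}

\section{Logarithmic Sobolev inequality at the endpoint}\label{s.endpoint}

For diffusions, the following result is contained in \cite{L2,BL}.

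\begin{thm}\label{t.endpoint}
Let $\delta$ satisfy the curvature condition with a constant $\kappa$. There is $C=C(\kappa)$ such that, for every $x\in\D$,
\begin{align*}
\|x-\tau(x)\|_1&\le C\|\delta x\|_1&&\text{if }\gamma\ge1\,,\\
\|x-\tau(x)\|_{(1/2)}&\le C\|\delta x\|_1&&\text{if }\rho\ge1\,.
\end{align*}
\end{thm}

\begin{proof}
Let $\beta=0$ in the first case and $\beta=1/2$ in the second. By Theorem \ref{t.weak}, we only have to verify (A). We do this by Ledoux's semigroup argument \cite{L2}, applied at a well chosen level.

Suppose that $w\in\D$ is positive and $\tau(\supp w)\le u\le3/4$. The Cauchy--Schwarz inequality gives $\|w-\tau(w)\|_2^2\ge\|w\|_2^2/4$, and Jensen's inequality gives $\Ent(w^2)\ge\|w\|_2^2\log(1/u)$. In both cases we conclude that
\begin{equation}\label{e.FK2}
\ell(u)^2\|w\|_2^2\le C\|\delta w\|_2^2\,.
\end{equation}

Let $x\in\Dsa$. After subtracting a median, we may assume that $\one_{x>0}$ and $\one_{x<0}$ have trace at most $1/2$. Put $v(\lambda)=\tau(\one_{x>\lambda})$ and $S=\sup_{\lambda>0}\lambda I(v(\lambda))<\infty$. We claim that
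\begin{equation}\label{e.S}
S\le CD(x)\,.
\end{equation}
We may assume that $S>0$. Choose $\lambda$ such that $v=v(\lambda)$ satisfies $\lambda I(v)\ge S/2$. Then $I(v(\lambda/2))\le4I(v)$, and so $v(\lambda/2)\le16v$ by \eqref{e.I}.

Fix a smooth function $\eta\colon\R\to[0,1]$ which vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Let $z=\eta(x/\lambda)$. By \eqref{e.OL}, we have $\lambda D(z)\le CD(x)$. Write $X=D(z)/v$, and define
\[
t=\max\{1,12\kappa X\}^{-2}\,,\qquad y=T_tz\,,\qquad w=(y-2/3)_+\,.
\]
Since $y\ge0$ and $\tau(y)=\tau(z)\le v(\lambda/2)$, we have $\tau(\supp w)\le u:=\min\{24v,3/4\}$. By \eqref{e.pseudo}, $\|y-z\|_1\le v/6$. The projection $P=\one_{x>\lambda}$ satisfies $Pz=P$, and hence
\[
\|w\|_1\ge\tau(P(y-2/3))\ge v/3-v/6=v/6\,.
\]
It follows that $\|w\|_2^2\ge\|w\|_1^2/u\ge v/C$. On the other hand, \eqref{e.C1} and \eqref{e.C2} give
\[
\|\delta w\|_2^2\le\|\delta y\|_2^2\le\|\delta y\|_\infty\|\delta y\|_1\le Ct^{-1/2}D(z)\le Cv(X+X^2)\,.
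\]
As $\ell(v)\le C\ell(u)$, inequality \eqref{e.FK2} yields $\ell(v)^2\le C(X+X^2)$. Since $\ell(v)\ge1$, this implies $\ell(v)\le CX$. Thus $I(v)\le CD(z)\le CD(x)/\lambda$, which proves \eqref{e.S}.

We apply \eqref{e.S} to $x$ and to $-x$. By \eqref{e.I}, we obtain $\lambda I(\tau(\one_{|x|>\lambda}))\le CD(x)$ for every $\lambda>0$. If $\lambda<\mu_s(x)$, then $\tau(\one_{|x|>\lambda})>s$. Hence $I(s)\mu_s(x)\le CD(x)$, and (A) holds.
\end{proof}

We turn to examples. Let $G$ be a countable group with a normalized $2$-cocycle $\sigma\colon G\times G\to\mathbb T$. Let $\M$ be the twisted group von Neumann algebra. It is generated by unitaries $u_g$ such that $u_gu_h=\sigma(g,h)u_{gh}$ and $\tau(u_g)=0$ for $g\ne e$. Let $\psi$ be a conditionally negative length on $G$. This means that $\psi(g)=\|b(g)\|^2$, where $b(gh)=b(g)+\pi_gb(h)$ and $\pi$ is an orthogonal representation on a real Hilbert space $H$. The operator $Au_g=\psi(g)u_g$ has the carr\'e du champ
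\[
\Gamma(x)=\tfrac12\big(A(x^*)x+x^*Ax-A(x^*x)\big)=\sum_{g,h}\overline{x_g}\,x_h\langle b(g),b(h)\rangle u_g^*u_h\,,
\]
defined for finite sums $x=\sum_gx_gu_g$.

We realize $A$ through a gradient by the crossed product construction used in \cite{JMP}, with free semicircular variables \cite{VDN} in place of Gaussians. For $\eta\in H$, let $l(\eta)$ be the creation operator on the full Fock space $\mathcal F(H)$, and let $\mathsf s(\eta)=l(\eta)+l(\eta)^*$. Let $\N$ be the twisted crossed product of the algebra generated by the operators $\mathsf s(\eta)$ by $G$, so that $u_g\mathsf s(\eta)u_g^*=\mathsf s(\pi_g\eta)$. Put
\[
\delta u_g=i\,\mathsf s(b(g))\,u_g\,.
\]
By the cocycle identity, $\delta$ is a $*$-derivation. The elements $\delta u_g$ are orthogonal, and $\|\delta u_g\|_2^2=\psi(g)$. Hence $\delta$ is closable, and its closure is a gradient with $\delta^*\delta=A$. Its spectral gap is $\gamma=\inf_{g\ne e}\psi(g)$.

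\begin{thm}\label{t.groups}
There is an absolute constant $C$ such that, for all $G$, $\sigma$ and $\psi$ as above and every finite sum $x=\sum_gx_gu_g$,
\[
\sqrt\gamma\,\|x-\tau(x)\|_1+\sqrt\rho\,\|x-\tau(x)\|_{(1/2)}\le C\|\delta x\|_1\le C\|\Gamma(x)^{1/2}\|_1\,.
\]
\end{thm}

\begin{proof}
For $\xi\in\N$ we have $(E|\xi|)^2\le E(\xi^*\xi)$. By operator monotonicity of the square root,
\begin{equation}\label{e.jensen}
\|\xi\|_1\le\|E(\xi^*\xi)^{1/2}\|_1\,.
\end{equation}
Since $E(\delta(x)^*\delta(x))=\Gamma(x)$, this proves the second inequality.

For the first one, we show that the curvature condition holds with $\kappa=2$ for every $\psi$. The claim then follows by applying Theorem \ref{t.endpoint} to $\psi/\gamma$ and to $\psi/\rho$, whenever these are defined.

By Schoenberg's theorem, $e^{-t\psi}$ is positive definite. Hence the map $\widetilde T_t$ that multiplies the $g$-th Fourier coefficient by $e^{-t\psi(g)}$ is unital, completely positive and trace preserving on $\N$. Clearly $\delta T_t=\widetilde T_t\delta$, and so $D(T_tx)\le D(x)$. This proves \eqref{e.C1}.

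Let $x$ be a finite sum. Since $E\widetilde T_t=T_tE$, the Kadison--Schwarz inequality gives $\Gamma(T_tx)\le T_t\Gamma(x)$. Therefore
\[
T_t(x^*x)-(T_tx)^*T_tx=2\int_0^tT_r\Gamma(T_{t-r}x)\,dr\ge2t\,\Gamma(T_tx)\,,
\]
and $\|\Gamma(T_tx)\|_\infty\le\|x\|_\infty^2/(2t)$. In the standard representation of $\N$ on $\mathcal F(H)\otimes\ell_2(G)$ we have $u_gl(\eta)u_g^*=l(\pi_g\eta)$. Put $Y(x)=i\sum_gx_gl(b(g))u_g$. Using $b(g^{-1})=-\pi_g^{-1}b(g)$ and $l(\eta)^*l(\eta')=\langle\eta,\eta'\rangle$, we find that
\[
\delta x=Y(x)+Y(x^*)^*\,,\qquad Y(x)^*Y(x)=\Gamma(x)\,.
\]
Consequently, $\|\delta T_tx\|_\infty\le\sqrt{2/t}\,\|x\|_\infty$. This extends to all $x\in\M$ by Kaplansky's density theorem, because $\delta T_t$ is bounded on $L_2$. Thus \eqref{e.C2} holds.
\end{proof}

We can now prove inequality \eqref{e.main}.

\begin{cor}\label{c.cubes}
There is an absolute constant $C$ such that
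\[
\int_0^1\mu_s(x-\tau(x))\sqrt{\log(e/s)}\,ds\le C\big\|\,|\nabla x|\,\big\|_1
\]
for every $n\ge1$, every $x\in\mathcal C_n$, and every self-adjoint $x\in\mathcal Q_n$. For an arbitrary $x\in\mathcal Q_n$, the same holds with $|\nabla x|+|\nabla x^*|$ in place of $|\nabla x|$.
\end{cor}

\begin{proof}
In both algebras the generator $A=\sum_jd_j$ satisfies $\Ent(z^2)\le2\tau(zAz)$ for positive $z$, that is, $\rho\ge1$. For $\mathcal C_n$ this is \cite[Theorem 5]{CL}. For $\mathcal Q_n$ it follows from the hypercontractivity theorem in \cite{MO}, see \cite[\S2]{JLLZ}.

The algebra $\mathcal C_n$ is a twisted group algebra of $\Z_2^n$, whose elements we identify with sets $B$. Let $b(B)=\sum_{j\in B}e_j\in\R^n$, and let $\pi_B$ change the signs of the coordinates in $B$. Then $\psi(B)=|B|$ and $\langle b(B),b(B')\rangle=|B\cap B'|$. Hence $\Gamma(x)=|\nabla x|^2$, and Theorem \ref{t.groups} applies.

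The algebra $\mathcal Q_n$ is a twisted group algebra of $(\Z_2^2)^n$, the unitaries $u_g$ being the tensor products of Pauli matrices. Let $H$ have an orthonormal basis $e_{j,a}$, where $1\le j\le n$ and $a\in\Z_2^2$. Define
\[
\pi_ge_{j,a}=e_{j,a+g_j}\,,\qquad b(g)=2^{-1/2}\sum_j(e_{j,0}-e_{j,g_j})\,.
\]
Then $\psi(g)$ is the number of indices with $g_j\ne0$, so the generator is $\sum_jd_j$. The element $\mathsf s_j=\mathsf s(e_{j,0})$ commutes with $x-d_jx$, and therefore
\[
\delta x=\frac i{\sqrt2}\sum_j[\mathsf s_j,x]=\frac i{\sqrt2}\Big(\sum_j\mathsf s_jd_jx-\Big(\sum_j\mathsf s_jd_j(x^*)\Big)^*\Big)\,.
\]
Since $E(\mathsf s_j\mathsf s_k)$ equals $1$ for $j=k$ and $0$ otherwise, inequality \eqref{e.jensen} gives
\[
\|\delta x\|_1\le2^{-1/2}\big(\||\nabla x|\|_1+\||\nabla x^*|\|_1\big)\,.
\]
It remains to apply Theorem \ref{t.groups}.
\end{proof}

\begin{rem}
The exponent $1/2$ cannot be increased. Both $\mathcal Q_n$ and $\mathcal C_{2n}$ contain the functions on $\{-1,1\}^n$, generated by the diagonal Pauli matrices and by the elements $ic_{2j-1}c_{2j}$, respectively. On these subalgebras $|\nabla x|$ is a constant multiple of the classical gradient. By the central limit theorem, a larger exponent would contradict the isoperimetric profile of Gaussian half-lines.
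\end{rem}

\section{Necessary conditions for the endpoint inequality}\label{s.necessary}

We finish by showing that the hypotheses on $\gamma$ and $\rho$ in Theorem \ref{t.endpoint} are necessary. The argument is the classical one of Cheeger and Rothaus \cite{R}, with \eqref{e.chain} as the chain rule.

\begin{thm}\label{t.necessary}
Let $\delta$ be any gradient satisfying {\rm(B)}. Then $\gamma\ge cC_2^{-2}$, where $c>0$ is an absolute constant. If $\beta=1/2$, then also $\rho\ge cC_2^{-2}$.
\end{thm}

\begin{proof}
After multiplying $\delta$ by a constant, we may assume that $C_2=1$. Let $u\in\Dsa$ have a median $a$, and let $z$ be either $(u-a)_+$ or $(u-a)_-$. Since $z^2$ vanishes on a projection of trace at least $1/2$,
\[
\|z\|_2^2\le2\|z^2-\tau(z^2)\|_1\le2D(z^2)\le4\|z\|_2\|\delta u\|_2\,.
\]
Thus $\|u-\tau(u)\|_2\le\|u-a\|_2\le6\|\delta u\|_2$. Taking real and imaginary parts gives the bound for $\gamma$.

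Now let $\beta=1/2$, and let $z\in\D$ be positive with $\|z\|_2=1$. Put $k(a)=a\log^{1/2}(e+a^2)$ and $f(a)=ak(a)$. For $a,b\ge0$ we have $0\le f^{[1]}(a,b)\le3(k(a)+k(b))$. By \eqref{e.chain}, there is $\xi\in L_2(\N)$ such that
\[
\delta f(z)=k(z)\xi+\xi k(z)\,,\qquad\|\xi\|_2\le3\|\delta z\|_2\,.
\]
Since $\mu_s(z)^2\le1/s$ and $\tau(f(z))\le\|k(z)\|_2$, condition (B) yields
\[
\|k(z)\|_2^2\le\sqrt2\,\|f(z)\|_{(1/2)}\le\sqrt2\big(D(f(z))+2\tau(f(z))\big)\le C\|k(z)\|_2\big(\|\delta z\|_2+1\big)\,.
\]
As $\Ent(z^2)\le\|k(z)\|_2^2$, we obtain by homogeneity that
\[
\Ent(z^2)\le C\big(\|\delta z\|_2^2+\|z\|_2^2\big)
\]
for every positive $z\in\D$. Rothaus' lemma \cite{R}, applied in the commutative algebra generated by $z$, states that $\Ent(z^2)\le\Ent(u^2)+2\|u\|_2^2$ for $u=z-\tau(z)$. We apply the last display to $|u|$, and use $\|\delta|u|\|_2\le\|\delta z\|_2$ and the spectral gap. This gives $\Ent(z^2)\le C\|\delta z\|_2^2$.
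\end{proof}

\end{document}
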